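\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator\ch{ch}
\newcommand\Fl{\mathrm{Fl}}
\newcommand\cH{\mathcal{H}}
\newcommand\cA{\mathcal{A}}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{Set Partitions, Monomial Characters and the Intersection
Cohomology of Regular Semisimple Lusztig Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haiman conjectured in 1993 that each monomial character $\phi^\lambda$
of the Hecke algebra of $S_n$ takes a nonnegative, unimodal value at
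each Kazhdan--Lusztig basis element. This extends the
Stanley--Stembridge and Shareshian--Wachs positivity conjectures from
Hessenberg varieties to singular Lusztig varieties. We prove both
assertions when the permutation is glued, along single strands, from
arbitrary permutations of at most $k+1$ letters, and all parts of
$\lambda$ are at least $k$. We do not prove the conjecture in general.

The proof starts from a formula, valid on the whole Hecke algebra, that
writes $\phi^\lambda$ as a sum of iterated commutators indexed by the set
partitions of type $\lambda$. In the stated range this sum breaks into
local factors. We identify each factor with a stalk of the direct image
of an intersection complex, and control it with the relative hard
Lefschetz theorem.
\end{abstract}

\section{Introduction}

Brosnan and Chow \cite{BC}, and independently Guay-Paquet \cite{GP},
identified the dot action on the cohomology of a regular semisimple
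Hessenberg variety. Its graded Frobenius characteristic is
$\omega X_G(q)$, where $X_G(q)$ is the chromatic quasisymmetric function
of Shareshian and Wachs \cite{SW}. Their motivation was to understand why
$\omega X_G(q)$ should be a nonnegative combination of the complete
symmetric functions $h_\lambda$. That positivity has since been proved.
The more general conjecture of Haiman, which concerns singular varieties,
is still open.

To state it, let $\cH_n$ be the Hecke algebra of $S_n$ over
$\mathbb{Z}[v^{\pm1}]$, where $q=v^2$. Let $C_w$ be the basis element
denoted $C'_w$ by Kazhdan and Lusztig \cite{KL}. The irreducible
characters $\chi^\lambda$ determine the \emph{monomial characters}
$\phi^\lambda$ through
\[
\ch(x):=\sum_{\lambda\vdash n}\chi^\lambda(x)\,s_\lambda
       =\sum_{\lambda\vdash n}\phi^\lambda(x)\,h_\lambda
\qquad(x\in\cH_n).
\]
Put $[j]=(v^j-v^{-j})/(v-v^{-1})$. We call a Laurent polynomial
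\emph{Lefschetz} if it is a combination of $[1],[2],[3],\dots$ with
nonnegative integer coefficients.

\begin{conjecture}[{Haiman \cite[Conjecture 2.1]{Ha}}]\label{conj}
For all $w\in S_n$ and $\lambda\vdash n$, the value $\phi^\lambda(C_w)$
is Lefschetz. Equivalently, $q^{\ell(w)/2}\phi^\lambda(C_w)$ has
nonnegative coefficients that are symmetric and unimodal about
$q^{\ell(w)/2}$.
\end{conjecture}

Up to a shift, $\ch(C_w)$ is the graded characteristic of the monodromy
action on the intersection cohomology of the regular semisimple Lusztig
variety of $w$ \cite{Lu,AN1}. The functions $\omega X_G(q)$ arise from
the $w$ with smooth Schubert variety \cite{CHSS}.

\begin{definition}\label{def:width}
A \emph{chain} in $[1,n]$ is a sequence of intervals
$B_t=[p_{t-1},p_t]$ with $1=p_0<p_1<\dots<p_r=n$. The $B_t$ are its
\emph{links} and the $p_t$ are its \emph{joints}. A permutation
$w\in S_n$ has \emph{width at most $k$} if, for some chain with
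$p_t-p_{t-1}\le k$ for all $t$, it is the product in some order of
permutations $w_1,\dots,w_r$, where $w_t$ permutes $B_t$.
\end{definition}

Our main result is the following (Theorem~\ref{thm:final}).

\begin{theorem}\label{thm:main}
Suppose that $w\in S_n$ has width at most $k$ and that every part of
$\lambda\vdash n$ is at least $k$. Then $\phi^\lambda(C_w)$ is Lefschetz.
\end{theorem}

There is no condition on the $w_t$, on their number, or on the number of
parts of $\lambda$. In particular, every type A Schubert singularity can
occur in a link. The proof gives an explicit expression for
$\phi^\lambda(C_w)$ as a sum of products of Lefschetz polynomials.

The algebraic ingredient is Theorem~\ref{thm:formula}. It holds for all
$\lambda$ and all $x\in\cH_n$, and it builds $\phi^\lambda$ from the
single family of traces $\tau_m=\phi^{(m)}/[m]$ by twisted commutators.
Its terms can be negative. Under the hypotheses of
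Theorem~\ref{thm:main}, however, each link meets at most two parts of a
contributing set partition, and the terms can be summed link by link.

The geometric ingredient is Theorem~\ref{thm:local}, which treats one
link. The sum belonging to a link of size $m$ is a weighted count of
flags with a prescribed line and a prescribed hyperplane. It is
therefore a stalk of a pure complex on a variety of dimension $2m-3$,
taken along a torus orbit of dimension $m-2$. The difference $m-1$ of
these dimensions is the source of the bound on the parts of $\lambda$.

Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:formula}
proves the set partition formula. Section~\ref{sec:geom} carries out the
point counts and the sheaf theory. Section~\ref{sec:chains} combines the
two, and ends by explaining what fails for small parts.

\subsection{Previous work}
Haiman \cite{Ha} proved that $\chi^\lambda(C_w)$ is Lefschetz. For smooth
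$w$, the nonnegativity in Conjecture~\ref{conj} at $q=1$ is the
Stanley--Stembridge conjecture, proved by Hikita \cite{Hi}; the graded
nonnegativity is the subject of the preprint \cite{OA}. Haiman had also
proposed a reduction of the general case to the smooth case, but Abreu
and Nigro found a counterexample to it \cite{AN2}. For arbitrary $w$,
nonnegativity for shapes with two columns is in \cite{CHSS}. McNulty has
proved Conjecture~\ref{conj} for hooks \cite{Mc1} and checked it for
$n\le10$ \cite{Mc2}.

When all $w_t$ are longest elements, Theorem~\ref{thm:main} is contained
in Tom's formula for chains of cliques \cite{To}, which covers every
$\lambda$. Tom derives it from a signed expansion of $X_G(q)$, and
Theorem~\ref{thm:formula} plays the corresponding role here.

Several of our tools are borrowed. The restriction maps of
\S\ref{ss:res} are those studied by Grojnowski and Haiman \cite{GH} and
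used in \cite{Mc1}. Proposition~\ref{prop:factor} is a Hecke algebra
counterpart of the expansions of unicellular LLT polynomials in
\cite{AS,AN4}. Passing from an ordered product to its framed version by
conjugation is familiar from the work of Engel and Reineke on quiver
moduli \cite{ER}. Projecting Lusztig varieties to partial flag varieties
is the approach of Abreu and Nigro \cite{AN3} and of \cite{Mc1}. Part (1)
of Theorem~\ref{thm:local} is already in \cite{Mc1}; we reprove it along
with part~(2).

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
Put $\cA=\mathbb{Z}[v^{\pm1}]$ and $z=v-v^{-1}$. Intervals of integers
are written $[a,b]$, while $[j]$ always denotes a quantum integer. Sums
and products of Lefschetz polynomials are Lefschetz, by the
Clebsch--Gordan rule. The zero polynomial is Lefschetz.

Let $\Lambda$ be the ring of symmetric functions over $\mathbb{Q}(v)$.
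For $u\in\mathbb{Q}(v)$, the map $f\mapsto f[uX]$ is the
$\mathbb{Q}(v)$-algebra endomorphism of $\Lambda$ that multiplies the
$j$th power sum by $u(v^j)$.

\subsection{Hecke algebras}
The $\cA$-algebra $\cH_n$ has generators $H_1,\dots,H_{n-1}$, subject to
the braid relations and $H_i^2=1+zH_i$. We put $T_w=v^{\ell(w)}H_w$, so
that
\[
C_w=v^{-\ell(w)}\sum_{y\le w}P_{y,w}(v^2)\,T_y,\qquad
C_{s_i}=H_i+v^{-1}.
\]
The bar involution is the ring involution that inverts $v$ and fixes each
$C_{s_i}$. The element $C_w$ is the unique bar-invariant element of
$H_w+\sum_y v^{-1}\mathbb{Z}[v^{-1}]H_y$.

For a finite set $S$ of integers, $\cH_S$ is the copy of $\cH_{|S|}$
whose strands are labelled by $S$ in increasing order; thus
$\cH_\varnothing=\cA$. If $S'$ consists of consecutive elements of $S$,
then $\cH_{S'}\subseteq\cH_S$. We call the subalgebras
$\cH_{[1,j]}\cH_{[j+1,n]}$ with $0<j<n$ the \emph{maximal parabolic}
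subalgebras of $\cH_n$.

We use two standard facts about characters. First, induction and
restriction between $\cH_j\otimes\cH_{n-j}$ and $\cH_n$ obey the
Littlewood--Richardson rule \cite[\S9.1]{GePf}. In particular
\begin{equation}\label{eq:mult}
\ch(xx')=\ch(x)\ch(x')\qquad(x\in\cH_{[1,j]},\ x'\in\cH_{[j+1,n]}).
\end{equation}
Second, by Ram's formula \cite{Ra}, the element
$\gamma_n=H_1H_2\cdots H_{n-1}$ satisfies
\begin{equation}\label{eq:cox}
\ch(\gamma_n)=\sum_{j=0}^{n-1}(-1)^jv^{n-1-2j}s_{(n-j,1^j)}=h_n[zX]/z .
\end{equation}

\subsection{Restriction to set partitions}\label{ss:res}
A \emph{coloring} is a word $c=(c_1,\dots,c_n)$ in the letters
$1,\dots,l$. It is the same thing as an ordered decomposition
$(I_1,\dots,I_l)$ of $[1,n]$, where $I_j=\{i:c_i=j\}$. Fix the sizes
$n_j=|I_j|$ and put $\mathcal{L}=\cH_{n_1}\otimes\dots\otimes\cH_{n_l}$.
Then $\cH_n$ is a free right $\mathcal{L}$-module on the elements $H_d$,
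where $d$ runs over the minimal coset representatives. These
representatives correspond to the colorings with the given sizes.

Let $\rho(x)$ be the matrix of left multiplication by $x$ in this basis.
So $\rho$ is an algebra homomorphism from $\cH_n$ to matrices over
$\mathcal{L}$. Column $c$ of $\rho(H_i)$ has the following nonzero
entries.
\begin{itemize}
\item If $c_i=c_{i+1}=j$, the diagonal entry is the generator of
$\cH_{I_j}$ that crosses the strands $i$ and $i+1$.
\item If $c_i<c_{i+1}$, the entry in row $s_ic$ is $1$.
\item If $c_i>c_{i+1}$, the entry in row $s_ic$ is $1$ and the diagonal
entry is $z$.
\end{itemize}
We denote the diagonal entries by
\[
r_c(x)=r_{I_1,\dots,I_l}(x):=\rho(x)_{c,c}\in
\cH_{I_1}\otimes\dots\otimes\cH_{I_l}.
\]

\begin{lemma}\label{lem:res}
These maps have the following properties.
\begin{enumerate}
\item $r_{I,J,K}=(r_{I,J}\otimes1)\,r_{I\cup J,K}
=(1\otimes r_{J,K})\,r_{I,J\cup K}$.
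\item $r_{J,I}(\overline x)$ is obtained from $\overline{r_{I,J}(x)}$ by
exchanging the tensor factors.
\item The coproduct of $\ch(x)$ is
$\sum_{I\sqcup J=[1,n]}(\ch\otimes\ch)\,r_{I,J}(x)$.
\item Let $B_1,\dots,B_r$ be a chain and let $x$ be the product, in some
order, of elements $x_t\in\cH_{B_t}$. Then $r_c(x)$ is the product, in
the same order, of the elements
$r_{c|B_t}(x_t)\in\bigotimes_j\cH_{I_j\cap B_t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $\rho$ for two colors, and then apply it again in one
tensor factor of each entry. The result is an algebra homomorphism that
agrees on the $H_i$ with $\rho$ for three colors.

For (2), the nonzero entries of $\rho(C_{s_i})$ are generators $C_s$,
off-diagonal entries $1$, and diagonal entries $v^{-1}$ or $v$ according
as $c_i<c_{i+1}$ or $c_i>c_{i+1}$. So on these matrices the bar
involution has the same effect as reversing the order of the colors. The
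$C_{s_i}$ generate $\cH_n$, and (2) follows.

For (3), pair both sides with $s_\mu\otimes s_\nu$. Both give the trace
of $x$ on the module induced from $\chi^\mu\otimes\chi^\nu$.

For (4), expand the diagonal entry of the matrix product as a sum over
sequences of colorings that start and end at $c$. For each $i<n$, only
one factor can change the multiset $\{c_1,\dots,c_i\}$, namely the one
whose link contains $i$ and $i+1$. Since the sequence returns to $c$,
this multiset never changes. Hence only the constant sequence
contributes.
\end{proof}

\section{The set partition formula}\label{sec:formula}

\subsection{The trace $\tau$}
Define $\tau_n=\phi^{(n)}/[n]$, and write $\tau_S$ for the same trace on
$\cH_S$. The coefficient of $h_n$ in a symmetric function is its scalar
product with the $n$th power sum. So \eqref{eq:mult} and \eqref{eq:cox}
show that $\tau_n$ vanishes on the maximal parabolic subalgebras and that
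$\tau_n(\gamma_n)=1$.

Call a linear map $f$ on $\cH_n$ \emph{rooted} if $f(ax)=f(xa)$ for all
$a\in\cH_{[2,n]}$ and $x\in\cH_n$.

\begin{lemma}\label{lem:span}
As an $\cA$-module, $\cH_n$ is spanned by the commutators $ax-xa$ with
$a\in\cH_{[2,n]}$, together with the elements $\gamma_jb$ with
$1\le j\le n$ and $b\in\cH_{[j+1,n]}$. Consequently $\tau_n$ takes values
in $\cA$, and a rooted map $f$ that vanishes on the maximal parabolic
subalgebras equals $f(\gamma_n)\tau_n$.
\end{lemma}

\begin{proof}
We show by descending induction on $j$ that $\gamma_j\cH_{[j,n]}$ lies in
the span. This is clear for $j=n$. For $j<n$, the algebra $\cH_{[j,n]}$
is spanned by $\cH_{[j+1,n]}$ and the elements $aH_ja'$ with
$a,a'\in\cH_{[j+1,n]}$. Since $a$ commutes with $\gamma_j$, the element
$\gamma_jaH_ja'$ differs from $\gamma_{j+1}a'a$ by an allowed commutator.
The case $j=1$ is the first assertion, and the others follow from it.
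\end{proof}

The automorphism $H_i\mapsto H_{n-i}$ is conjugation by $H_{w_0}$, so it
preserves $\tau_n$. Hence the last assertion of Lemma~\ref{lem:span} also
holds with $\cH_{[1,n-1]}$ in place of $\cH_{[2,n]}$.

\begin{lemma}\label{lem:taumult}
If $x$ is as in Lemma~\ref{lem:res}(4), then
$\tau_n(x)=\prod_t\tau_{B_t}(x_t)$.
\end{lemma}

\begin{proof}
Since $\tau_n$ is a trace, we may rotate $x_r$ to the end of the product.
By induction on $r$ it is then enough to treat $x=bb'$ with
$b\in\cH_{[1,p]}$ and $b'\in\cH_{[p,n]}$. As a function of $b'$, the
value $\tau_n(bb')$ is rooted and vanishes on the maximal parabolic
subalgebras. The mirror statement holds for $b$. So $\tau_n(bb')$ is a
constant multiple of $\tau_{[1,p]}(b)\,\tau_{[p,n]}(b')$. Taking
$b=H_1\cdots H_{p-1}$ and $b'=H_p\cdots H_{n-1}$ shows that the constant
is $1$.
\end{proof}

\subsection{A factorization}
Let $\mathcal{F}=\bigoplus_{S\subseteq[1,n]}
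\mathrm{Hom}_{\cA}(\cH_S,\Lambda)$. For $f$ in the summand $S$ and $f'$
in the summand $S'$, define
\[
f\cdot f'=(f\otimes f')\circ r_{S,S'}\quad\text{if }S\cap S'=\varnothing,
\qquad f\cdot f'=0\quad\text{otherwise},
\]
where the values of $f$ and $f'$ are multiplied in $\Lambda$. By
Lemma~\ref{lem:res}(1), this makes $\mathcal{F}$ an associative
$\Lambda$-algebra. Its unit lies in the summand $\varnothing$.

For $u\in\mathbb{Q}(v)$, let $\Theta(u)\in\mathcal{F}$ have $S$-component
$x\mapsto\ch(x)[uX]$. Lemma~\ref{lem:res}(3) gives
\begin{equation}\label{eq:group}
\Theta(u)\cdot\Theta(u')=\Theta(u+u').
\end{equation}

\begin{proposition}\label{prop:factor}
Put $M_i=\sum_{\min I=i}h_{|I|}\,\tau_I$. Then
\[
\Theta(1/z)=(1+M_1/z)(1+M_2/z)\cdots(1+M_n/z).
\]
\end{proposition}

\begin{proof}
Write $E=\Theta(1/z)$. By induction on $|S|$, it suffices to prove that
\begin{equation}\label{eq:first}
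E_S=\frac1z\sum_{\min S\in I\subseteq S}h_{|I|}\,\tau_I\cdot E_{S\setminus I}
\end{equation}
for nonempty $S$. We may assume $S=[1,n]$.

The left side is a trace. The right side is rooted, because
$\tau\otimes E$ is a trace and the matrix $\rho(a)$ of an element
$a\in\cH_{[2,n]}$ only relates colorings with the same $c_1$. By
Lemma~\ref{lem:span}, we need only compare the two sides at $\gamma_jb$
with $b\in\cH_{[j+1,n]}$.

By \eqref{eq:mult} and \eqref{eq:cox}, the left side gives $h_jE(b)/z$.
On the right, use Lemma~\ref{lem:res}(4). The diagonal entry of
$\rho(H_i)$ is zero when $c_i<c_{i+1}$. As $c_1=1$, only sets
$I\supseteq[1,j]$ contribute. If $I\ne[1,j]$, the first tensor factor
lies in a maximal parabolic subalgebra of $\cH_I$ and is killed by
$\tau_I$. The remaining term is $h_jE(b)/z$.
\end{proof}

For nonempty $J\subseteq[1,n]$, define an operator on $\mathcal{F}$ by
\[
\partial_Jf=\frac{v^{|J|}\,f\cdot\tau_J-v^{-|J|}\,\tau_J\cdot f}{v-v^{-1}} .
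\]

\begin{theorem}\label{thm:formula}
For every $\lambda\vdash n$,
\[
\phi^\lambda=\sum\partial_{I_l}\cdots\partial_{I_2}\partial_{I_1}(1).
\]
The sum is over the set partitions $\{I_1,\dots,I_l\}$ of $[1,n]$ whose
part sizes are the parts of $\lambda$, numbered so that
$\min I_1<\dots<\min I_l$.
\end{theorem}

\begin{proof}
Multiplying the summand $S$ by $v^{\pm|S|}$ is an automorphism of
$\mathcal{F}$. It carries $\Theta(1/z)$ to $\Theta(v^{\pm1}/z)$; let
$M_i^\pm$ be the image of $M_i$. Since $v^{-1}/z+1=v/z$, equation
\eqref{eq:group} gives $\Theta(1)=\Theta(v^{-1}/z)^{-1}\Theta(v/z)$.

Any product with two factors from $\{M_i^+,M_i^-\}$ vanishes, because the
two index sets share the element $i$. So Proposition~\ref{prop:factor}
yields
\[
\Theta(1)=(1-M_n^-/z)\cdots(1-M_1^-/z)\,(1+M_1^+/z)\cdots(1+M_n^+/z).
\]
For the same reason,
\[
(1-M_i^-/z)\,f\,(1+M_i^+/z)=f+\sum_{\min J=i}h_{|J|}\,\partial_Jf .
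\]
Apply this for $i=1,\dots,n$ in turn. Then take the coefficient of
$h_\lambda$ in the summand $[1,n]$.
\end{proof}

\begin{example}\label{ex:neg}
Let $n=3$, $\lambda=(2,1)$ and $x=C_{w_0}$. The set partitions $12|3$,
$13|2$ and $1|23$ contribute $-[2]$, $[2]$ and $0$. So individual terms
of the formula can be negative.
\end{example}

\section{Flags with a prescribed line and hyperplane}\label{sec:geom}

This section concerns a single link, which we take to be $[1,m]$. For
$1\le a<m$, define linear forms on $\cH_m$ by
\[
\sigma_a=\sum\tau_I\cdot\tau_J,\qquad \sigma'_a=\sum\tau_J\cdot\tau_I .
\]
Both sums are over the decompositions $[1,m]=I\sqcup J$ with $|I|=a$,
$1\in I$ and $m\in J$.

\begin{theorem}\label{thm:local}
Let $w\in S_m$.
\begin{enumerate}
\item $\tau_m(C_w)$ is Lefschetz.
\item For $1\le a<m$, there are Lefschetz polynomials $L_0,\dots,L_{m-1}$
such that $\sigma_a(C_w)=\sum_{d=0}^{m-1}v^{-d}L_d$.
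\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:cut}
Put $\kappa_{a,\beta}=(v^\beta\sigma_a-v^{-\beta}\sigma'_a)/z$. If
$\beta\ge m-1$, then $\kappa_{a,\beta}(C_w)$ is Lefschetz for every
$w\in S_m$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:local}(1), the traces $\tau$ commute with the bar
involution. So Lemma~\ref{lem:res}(2) gives
$\sigma'_a(C_w)=\overline{\sigma_a(C_w)}=\sum_dv^dL_d$. Therefore
$\kappa_{a,\beta}(C_w)=\sum_{d=0}^{m-1}[\beta-d]\,L_d$.
\end{proof}

The rest of the section proves Theorem~\ref{thm:local}.

\subsection{Point counts}
Let $q>m$ be a prime power and specialize $v$ to either square root of
$q$. Let $V=\mathbb{F}_q^m$, and let $\Fl$ be its variety of complete
flags. We identify the specialized Hecke algebra with the algebra of
$GL(V)$-invariant kernels $x(F,F')$ on $\Fl(\mathbb{F}_q)$. Here $T_{s_i}$
is the indicator function of the pairs of flags that differ exactly in
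their $i$th subspaces.

Fix an invertible diagonal matrix $g$ with distinct entries. Call a line
\emph{generic} if it is spanned by a vector with no zero coordinate. Call
a hyperplane generic if it is the kernel of a covector with no zero
coordinate.

\begin{lemma}\label{lem:count1}
If $L$ is a generic line and $P$ is a generic hyperplane, then
\[
\sum_{F:\,F_1=L}x(F,gF)=\sum_{F:\,F_{m-1}=P}x(F,gF)=v^{1-m}\tau_m(x).
\]
\end{lemma}

\begin{proof}
The first sum is a rooted function of $x$. Indeed, the kernel of an
element of $\cH_{[2,m]}$ is $g$-invariant and only relates flags with the
same line.

A generic line lies in no proper $g$-stable subspace. So the sum vanishes
on the maximal parabolic subalgebras.

The kernel $T_{s_1}\cdots T_{s_{m-1}}=v^{m-1}\gamma_m$ has the value $1$
at $(F,gF)$ if $F_{i+1}=F_i+gF_i$ for $1\le i<m$, and the value $0$
otherwise. Exactly one flag with $F_1=L$ satisfies this condition.
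Lemma~\ref{lem:span}, which is compatible with specialization, now
evaluates the first sum. The second follows by passing to the dual space,
which exchanges $H_i$ and $H_{m-i}$.
\end{proof}

Now write $V=V'\oplus V''$, where $V'$ is spanned by the first $a$ basis
vectors and $V''$ by the others.

\begin{lemma}\label{lem:count2}
Let $L$ be a generic line of $V'$. Let $P\supseteq V'$ be a hyperplane
such that $P/V'$ is generic in $V/V'$. Then
\[
\sum_{F:\,F_1=L,\ F_{m-1}=P}x(F,gF)=v^{2-m}\sigma_a(x).
\]
\end{lemma}

\begin{proof}
A flag $F$ determines the set $I$ of indices at which $F_i\cap V'$ grows,
and a pair $\mathbf{E}=(E',E'')$ of flags in $V'$ and $V/V'$. The flags
with given $(I,\mathbf{E})$ form one orbit $O(I,\mathbf{E})$ of the
unipotent group $U=1+\mathrm{Hom}(V/V',V')$. Let $J$ be the complement of
$I$. We claim that
\begin{equation}\label{eq:orbit}
\sum_{F\in O(I,\mathbf{E})}x(F,gF)=r_{I,J}(x)(\mathbf{E},g\mathbf{E}).
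\end{equation}

Fix $F^0\in O(I,\mathbf{E})$. For $u\in U$ we have
$x(uF^0,guF^0)=x(F^0,u^{-1}gug^{-1}\cdot gF^0)$. The map
$u\mapsto u^{-1}gug^{-1}$ is a bijection of $U$, because $g$ has no common
eigenvalue on $V'$ and $V/V'$. The stabilizers of $F^0$ and $gF^0$ in $U$
have the same order. So the left side of \eqref{eq:orbit} equals
$\sum_{F'\in O(I,g\mathbf{E})}x(F^0,F')$.

This is an entry in the diagonal block $I$ of the matrix by which $x$
acts on $U$-invariant functions. For $x=T_{s_i}$, that matrix agrees with
$v\rho(H_i)$, except that each pair of off-diagonal entries $(v,v)$ is
replaced by $(q,1)$. The two representations are conjugate by the
diagonal matrix with entries $v^{\mathrm{inv}(c)}$, where
$\mathrm{inv}(c)$ counts the inversions of the coloring. So their
diagonal blocks agree for all $x$, which proves \eqref{eq:orbit}.

Finally, $F_1=L$ if and only if $1\in I$ and $E'_1=L$. Likewise,
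$F_{m-1}=P$ if and only if $m\in J$ and the hyperplane of $E''$ is
$P/V'$. Sum \eqref{eq:orbit} over these $(I,\mathbf{E})$ and apply
Lemma~\ref{lem:count1} to $V'$ and to $V/V'$. The resulting power of $v$
is $v^{1-a}v^{1-(m-a)}=v^{2-m}$.
\end{proof}

\subsection{Stalks of direct images}
We use the following results about $\ell$-adic complexes on varieties
over $\mathbb{F}_q$.
\begin{itemize}
\item The direct image of a pure perverse sheaf under a projective
morphism is pure of the same weight. Over $\overline{\mathbb{F}}_q$ it
has the form
\begin{equation}\label{eq:dec}
\bigoplus_{e\ge1}\bigl(\mathcal{P}_e[e-1]\oplus\mathcal{P}_e[e-3]\oplus
\dots\oplus\mathcal{P}_e[1-e]\bigr)
\end{equation}
with $\mathcal{P}_e$ perverse, where brackets denote shifts. These are
the decomposition and relative hard Lefschetz theorems
\cite[5.1.14, 5.4.5, 5.4.10]{BBD}.
\item Hyperbolic localization of a $\mathbb{G}_m$-equivariant complex on
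a normal variety preserves purity and weight \cite[Theorem 8]{Br}. If a
component of the fixed locus has an open attracting set, then one of the
two hyperbolic localizations is ordinary restriction to that component.
\end{itemize}
Let $\mathbf{T}\subseteq GL_m$ be the diagonal torus, and fix a square
root $v_0$ of $q$.

\begin{lemma}\label{lem:stalk}
Let $\pi:\Fl\to Z$ be the projection to a partial flag variety. Let $Z_0$
be a component of the fixed locus of a cocharacter of $\mathbf{T}$, with
open attracting set. Let $p\in Z_0(\mathbb{F}_q)$ be a point whose
$\mathbf{T}$-orbit is open in $Z_0$. Suppose that
$N\in v^{\ell(w)}\mathbb{Z}[v^{\pm2}]$ satisfies
\[
\sum_{F\in\pi^{-1}(p)(\mathbb{F}_{q^s})}C_w(F,gF)=N(v_0^s)
\qquad\text{for all }s\ge1,
\]
where $v$ is specialized to $v_0^s$ on the left. Then
$N=\sum_{j=\dim Z_0}^{\dim Z}v^{-j}N_j$ with every $N_j$ Lefschetz.
\end{lemma}

\begin{proof}
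Let $\mathcal{I}$ be the intersection complex of the closure of the
$GL_m$-orbit in $\Fl\times\Fl$ indexed by $w$, normalized to be the
constant sheaf on that orbit. Let $\mathcal{K}$ be its pullback along
$F\mapsto(F,gF)$, shifted by $\ell(w)$ and Tate twisted by $\ell(w)/2$.
By \cite{KL2}, the Frobenius trace function of $\mathcal{K}$ is
$(-1)^{\ell(w)}C_w(F,gF)$.

The map $GL_m\times\Fl\to\Fl\times\Fl$ given by $(y,F)\mapsto(yF,ygF)$ is
smooth, as is well known (see, for example, \cite{BHL}). Indeed, a
covector that annihilates the image of its differential at $(1,F)$ is
given by a nilpotent matrix commuting with $g$, and is therefore zero.
Since $\mathcal{I}$ is equivariant, it follows that $\mathcal{K}$ is
perverse and pure of weight $0$. It is also $\mathbf{T}$-equivariant.

Put $R=R\pi_*\mathcal{K}$. The restriction of $R$ to $Z_0$ is pure of
weight $0$, and its cohomology sheaves are lisse on the open orbit
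$\mathbf{T}p$. Hence $H^i(R_p)$ is pure of weight $i$. The trace formula
says that
\[
\sum_i(-1)^i\,\mathrm{tr}\bigl(\mathrm{Frob}^s\mid H^i(R_p)\bigr)
=(-1)^{\ell(w)}N(v_0^s)\qquad(s\ge1).
\]
The sequences $(\zeta^s)_{s\ge1}$ for distinct $\zeta\ne0$ are linearly
independent, and purity prevents cancellation between degrees. So the
coefficient of $v^i$ in $N$ is $(-1)^{i-\ell(w)}\dim H^i(R_p)$. By the
parity assumption on $N$, we get $N=\sum_i\dim H^i(R_p)\,v^i$.

Now decompose $R$ as in \eqref{eq:dec}. This gives $N=\sum_jv^{-j}N_j$,
where
\[
N_j=\sum_{e\ge1}\dim H^{-j}(\mathcal{P}_e)_p\cdot[e]
\]
is Lefschetz. A perverse sheaf on $Z$ has no cohomology below degree
$-\dim Z$, so $N_j=0$ for $j>\dim Z$. The cohomology sheaves of
$\mathcal{P}_e$ are summands of those of $R$, so they are lisse along
$\mathbf{T}p$. The support condition for perverse sheaves then gives
$N_j=0$ for $j<\dim\mathbf{T}p=\dim Z_0$.
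\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We apply Lemma~\ref{lem:stalk} to the Laurent polynomials
$N=v^{1-m}\tau_m(C_w)$ and $N=v^{2-m}\sigma_a(C_w)$. The kernel
$v^{\ell(w)}C_w$ does not depend on the choice of square root, and
Lemmas~\ref{lem:count1} and~\ref{lem:count2} hold for both choices. So
$v^{\ell(w)}N$ is an even function of $v$, as required.

For (1), take $Z=Z_0=\mathbb{P}(V)$ with the trivial cocharacter, and let
$p$ be a generic line. Both dimensions equal $m-1$, so $\tau_m(C_w)$ is
Lefschetz.

For (2), let $Z$ be the variety of pairs $(L,P)$ consisting of a line
contained in a hyperplane. It has dimension $2m-3$. Let the cocharacter
fix $V'$ and scale $V''$. Then
\[
Z_0=\{(L,P):L\subseteq V'\subseteq P\}
\cong\mathbb{P}^{a-1}\times\mathbb{P}^{m-a-1}
\]
is a fixed component of dimension $m-2$. Its attracting set is defined by
the open conditions $L\not\subseteq V''$ and $V''\not\subseteq P$. The
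pair in Lemma~\ref{lem:count2} has an open $\mathbf{T}$-orbit in $Z_0$.
Thus $v^{2-m}\sigma_a(C_w)=\sum_{j=m-2}^{2m-3}v^{-j}N_j$, and we put
$L_d=N_{d+m-2}$.
\end{proof}

\section{Monomial characters of chains}\label{sec:chains}

Fix a chain $B_1,\dots,B_r$ in $[1,n]$ with $p_t-p_{t-1}\le k$ for all
$t$. Let $\alpha=(\alpha_1,\dots,\alpha_l)$ be a composition of $n$ whose
parts are all at least $k$. For $1\le j<l$, define $t_j$ and $a_j$ by
\begin{equation}\label{eq:cuts}
\alpha_1+\dots+\alpha_j=p_{t_j-1}-1+a_j,\qquad 1\le a_j<|B_{t_j}|.
\end{equation}
For a given link, the right side ranges over at most $k$ consecutive
integers. Distinct partial sums differ by at least $k$, so
$t_1<\dots<t_{l-1}$.

\begin{proposition}\label{prop:chain}
Let $x$ be the product, in some order, of elements $x_t\in\cH_{B_t}$. If
every part of $\lambda\vdash n$ is at least $k$, then
\[
\phi^\lambda(x)=\sum_\alpha\ [\alpha_1]\,
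\prod_{j=1}^{l-1}\kappa_{a_j,\alpha_{j+1}}(x_{t_j})
\prod_{t\notin\{t_1,\dots,t_{l-1}\}}\tau_{B_t}(x_t),
\]
where $\alpha$ runs over the distinct rearrangements of the parts of
$\lambda$.
\end{proposition}

\begin{proof}
Consider the term of Theorem~\ref{thm:formula} indexed by
$I_1,\dots,I_l$, and put $\alpha_j=|I_j|$. Expanding the commutators
turns it into
\begin{equation}\label{eq:signs}
z^{-l}\sum_{\epsilon\in\{\pm1\}^l}\
\prod_{j=1}^l\epsilon_jv^{\epsilon_j\alpha_j}\cdot Q_\epsilon .
\end{equation}
Here $Q_\epsilon$ is the product of the $\tau_{I_j}$ in which
$\tau_{I_j}$ stands to the right of $\tau_{I_1},\dots,\tau_{I_{j-1}}$ if
$\epsilon_j=1$, and to their left if $\epsilon_j=-1$.

We evaluate $Q_\epsilon(x)$ with Lemma~\ref{lem:res}(4). Suppose that
some $I_j$ has elements on both sides of a joint but omits that joint.
Then the $j$th tensor factor lies in a maximal parabolic subalgebra of
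$\cH_{I_j}$, and $Q_\epsilon(x)=0$. Call the set partition
\emph{admissible} if this happens for no $j$. In that case we apply
Lemma~\ref{lem:taumult} in each $\cH_{I_j}$ and obtain
\begin{equation}\label{eq:local}
Q_\epsilon(x)=\prod_tQ_{\epsilon,t}(x_t),
\end{equation}
where $Q_{\epsilon,t}$ is the product of the traces $\tau_{I_j\cap B_t}$
over the nonempty intersections, in the order given by $\epsilon$.

Next we list the admissible set partitions. If $I_j$ meets $B_t$ but
contains neither of its joints, then admissibility confines $I_j$ to the
interior of $B_t$. That interior has at most $k-1$ elements, so this is
impossible. Hence each link is of one of two kinds. Either it lies in a
single part, or it is divided between two parts, one containing its left
joint and the other its right joint.

The joints in a given part are consecutive, and every part contains a
joint. From left to right, these runs of joints belong to parts with
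increasing minima, that is, to $I_1,\dots,I_l$ in order. So there are
exactly $l-1$ divided links, and the $j$th is shared by $I_j$ and
$I_{j+1}$. Counting the elements of $I_1\cup\dots\cup I_j$ shows that
this link is $B_{t_j}$ and that $|I_j\cap B_{t_j}|=a_j$, as in
\eqref{eq:cuts}.

Conversely, fix $\alpha$. In each $B_{t_j}$, choose a subset of size
$a_j$ that contains the left joint and omits the right one. Every such
family of choices gives exactly one admissible set partition with sizes
$\alpha$.

We sum \eqref{eq:local} over these independent choices. An undivided link
contributes $\tau_{B_t}(x_t)$. In $B_{t_j}$, the order of the two traces
depends only on $\epsilon_{j+1}$. So this link contributes
$\sigma_{a_j}(x_{t_j})$ if $\epsilon_{j+1}=1$, and
$\sigma'_{a_j}(x_{t_j})$ otherwise. The sum over $\epsilon$ in
\eqref{eq:signs} therefore factors. The sign $\epsilon_1$ gives
$[\alpha_1]$, and $\epsilon_{j+1}$ gives
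$\kappa_{a_j,\alpha_{j+1}}(x_{t_j})$.
\end{proof}

\begin{theorem}\label{thm:final}
Conjecture~\ref{conj} holds for $w$ and $\lambda$ whenever $w$ has width
at most $k$ and every part of $\lambda$ is at least $k$.
\end{theorem}

\begin{proof}
Write $w$ as a product of permutations $w_t$ as in
Definition~\ref{def:width}. Distinct links involve disjoint sets of
simple reflections. So if $y_t$ permutes $B_t$, the product of the
$H_{y_t}$ is the standard basis element of the product of the $y_t$.
Hence the product of the $C_{w_t}$ lies in
$H_w+\sum_yv^{-1}\mathbb{Z}[v^{-1}]H_y$. It is bar-invariant, so it
equals $C_w$.

Apply Proposition~\ref{prop:chain} with $x_t=C_{w_t}$. Each factor
$\tau_{B_t}(C_{w_t})$ is Lefschetz by Theorem~\ref{thm:local}(1). Each
factor $\kappa_{a_j,\alpha_{j+1}}(C_{w_{t_j}})$ is Lefschetz by
Corollary~\ref{cor:cut}, since $\alpha_{j+1}\ge k\ge|B_{t_j}|-1$. So
$\phi^\lambda(C_w)$ is a sum of products of Lefschetz polynomials.
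\end{proof}

\begin{example}
For a Coxeter element we may take $k=1$. Then $\tau_2(C_s)=1$ and
$\sigma_1(C_s)=v^{-1}$, so
$\ch(C_w)=\sum_\alpha[\alpha_1][\alpha_2-1]\cdots[\alpha_l-1]\,h_\alpha$,
summed over all compositions of $n$. This is the known expansion for the
permutohedral variety; see \cite{SW}.
\end{example}

\begin{remark}
The bound on the parts is used twice. It keeps a part of the set
partition from lying inside one link, and it makes the quantum integers
$[\beta-d]$ in Corollary~\ref{cor:cut} nonnegative. The second use is
sharp: for the longest element of $S_m$ one finds
$\kappa_{a,\beta}(C_{w_0})=[\beta-m+1]\,[1][2]\cdots[m-2]$.
Theorem~\ref{thm:formula} remains valid for smaller parts. To prove
Conjecture~\ref{conj} from it, one would have to cancel its negative
terms against those of other set partitions, as happens in
Example~\ref{ex:neg}. We do not know how to do this for arbitrary $w$.
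\end{remark}

\end{document}
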